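\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}

\begin{document}

\centerline{\bf Darboux inversions and the tautochrone}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Albouy and Zhao showed in 2022 that the systems with closed orbits classified by Darboux in 1877 are the Kepler problems on surfaces of constant curvature and their Darboux inverses. Their proof starts from Darboux's classification, which rests on a nonlinear differential equation of order four. We give a short proof of the whole statement, classification included. We compare the orbits which share an apsis, instead of those which share an angular momentum. Abel's solution of the tautochrone problem then leaves a first order equation, which is integrated at sight.

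\bigskip

{\bf 1. Introduction}

A planet which neither escapes nor falls on the Sun retraces the same ellipse for ever. Bertrand [Ber] proved in 1873 that Newton's law and Hooke's law are the only central forces in the plane whose orbits close in this way.

In 1877 Darboux [Da1] allowed any surface of revolution. He took the force function $u$ as a coordinate, and called $\varpi(u)$ the inverse square of the radius of the parallel. He found that the orbits near the parallels can close only if
$$3\varpi''\varpi''''=4\varpi'''^2,$$
and he integrated this equation into two families of systems.

Albouy and Zhao [AlZ] explained these families by a transformation that Darboux [Da2] introduced in 1889. Their main result is their Theorem 9.3. Together with Darboux's theorem, which is their Theorem 7.5, it says the following (see 5.1 and 5.2 below). {\it An analytic system with a non-constant force function, whose orbits close near a circular orbit, is up to an additive constant a Kepler problem on a surface of constant curvature or a Darboux inverse of such a problem.} They quote Darboux's theorem. They then recognize the first family through Gauss's formula for the curvature, and invert it through an identity of Halphen.

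We prove the result without any of these three ingredients. An orbit corresponds to a chord of the graph of $\varpi$, and the apsidal angle is an integral along the chord. If the orbits close, this integral is constant. It is customary to exploit this by moving the chord parallel to itself, which means fixing the angular momentum. Both apsides then move. Abel's inversion gives only the width of a potential well, and more work is needed: an expansion to order four, or, in the plane, a reduction to power laws followed by a study of their limits (see the timeline in \S 6).

{\it We turn the chord about one of its ends.} Only one apsis moves, and Abel's inversion now loses nothing. It gives a first order equation for $\varpi$, whose solutions are Darboux's two families (Proposition 3.1). This argument needs a single derivative of $\varpi$. The Kepler problem and its inverse are then read off in the Clairaut-Binet variables, where the inversion is a division by $|u|$.

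The theorems are due to Darboux and to Albouy and Zhao, and the change of variable $u\mapsto 1/u$ in \S 5 is theirs. Abel's inversion was applied to Bertrand's question by Tikochinsky [Tik]. The picture of orbits as chords goes back to H\'enon [Hen]. The use of a common apsis is new as far as we know. No result of these works is assumed below.

\bigskip

{\bf 2. The Clairaut-Binet variables on a surface of revolution}

We follow the vocabulary of [AlZ]. A {\it central Lagrangian} is a rotation invariant Lagrangian $T+U$ on an annulus $I\times\R/2\pi\Z$. Here $I$ is an open interval, $T=ds^2/2dt^2$ for a Riemannian metric $ds^2$, and $U$ is the force function. We choose the angle $\omega$ constant along the meridians, the curves orthogonal to the parallels. Let $\rho$ be the arc length on a meridian, let $2\pi r$ be the perimeter of a parallel, and let $\varpi=1/r^2$. Define a coordinate $y$, up to sign and translation, by $dy=\pm\varpi\,d\rho$. In the plane, $y=1/r$. We have
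$$ds^2=\frac{dy^2}{\varpi^2}+\frac{d\omega^2}{\varpi}.\eqno(2.1)$$
A central Lagrangian is thus given by two functions $U$ and $\varpi>0$ of $y$. We denote derivatives in $y$ by subscripts.

The angular momentum $C=\dot\omega/\varpi$ is constant. The radial motion is that of a particle on a line,
$$\ddot\rho=-\frac{dW_C}{d\rho},\qquad W_C=\frac{C^2}{2}\varpi-U,$$
with energy $h=\dot\rho^2/2+W_C$. The critical points of $W_C$ give the {\it parallel solutions}, on which $y$ is constant. If $C\neq0$, then $dy/d\omega=\pm\dot\rho/C$, and
$$\Bigl(\frac{dy}{d\omega}\Bigr)^2=a+bU-\varpi,\qquad a=\frac{2h}{C^2},\quad b=\frac{2}{C^2}.\eqno(2.2)$$
When $y$ oscillates between two simple zeros of the right-hand side, the {\it apsides}, the angle described from one to the other is the {\it apsidal angle}
$$\Theta=\int\frac{dy}{\sqrt{a+bU-\varpi}}.\eqno(2.3)$$
Such a solution is periodic if and only if $\Theta\in\pi\Q$.

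{\bf 2.1. Definition.} Suppose that $U$ does not vanish, and let $\varepsilon$ be its sign. The {\it Darboux inverse} of $T+U$ is $|U|T+1/U$.

This is the first inverse of [AlZ] if $\varepsilon=1$, and their second inverse if $\varepsilon=-1$. The remaining one has a negative kinetic energy. The inversion is an involution. Multiplying (2.1) by $|U|$ shows that it acts by
$$\tilde U=\frac1U,\qquad\tilde\varpi=\frac{\varpi}{|U|},\qquad d\tilde y^2=\frac{dy^2}{|U|}.\eqno(2.4)$$
Dividing (2.2) by $|U|$ shows that it exchanges $a$ and $b$, up to the sign $\varepsilon$:
$$\Bigl(\frac{d\tilde y}{d\omega}\Bigr)^2=\varepsilon b+\varepsilon a\tilde U-\tilde\varpi.\eqno(2.5)$$

{\bf 2.2. Definition.} Let $S(\rho)$ be $\sin(\sqrt\kappa\rho)/\sqrt\kappa$, $\rho$ or $\sinh(\sqrt{-\kappa}\rho)/\sqrt{-\kappa}$, according as $\kappa$ is positive, zero or negative. Here $\rho>0$, and $\rho<\pi/\sqrt\kappa$ if $\kappa>0$. A {\it Kepler Lagrangian} with parameter $\mu>0$ is given, on an interval of $\rho$, by
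$$ds^2=d\rho^2+S^2\,\frac{d\omega^2}{\mu^2},\qquad U=m\frac{S'}{S}+\gamma,\qquad m\neq0,\quad\gamma\in\R.$$
This is the Newton-Lobachevsky force function on an annulus of constant curvature $\kappa$, with polar angle $\omega/\mu$.

{\bf 2.3. Lemma.} A central Lagrangian is a Kepler Lagrangian with parameter $\mu$ if and only if $U$ is a non-constant affine function of $y$ and $\varpi_{yy}=2/\mu^2$.

{\bf Proof.} The function $p=S'/S$ satisfies $-dp/d\rho=1/S^2=p^2+\kappa$. For a Kepler Lagrangian $\varpi=\mu^2/S^2$, so we may take $y=\mu^2p$. Then $U$ is affine in $y$ and $\varpi=y^2/\mu^2+\mu^2\kappa$. Conversely, if $\varpi_{yy}=2/\mu^2$, a translation of $y$ gives $\varpi$ this form for some $\kappa$. The range of $p$ is $\R$ if $\kappa>0$, and $(\sqrt{-\kappa},+\infty)$ otherwise. Since $\varpi>0$, this range contains the values of $y/\mu^2$, after changing the sign of $y$ if necessary. QED

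{\bf 2.4. Definition.} A central Lagrangian is a {\it Darboux Lagrangian} with parameter $\mu>0$ if $u=U$ is a coordinate on $I$, if $\varpi(u)$ is the quotient of a polynomial of degree at most 2 by a polynomial of degree at most 1, and if
$$\varpi''(u)>0,\qquad dy^2=\frac{\mu^2}{2}\varpi''(u)\,du^2.\eqno(2.6)$$

This is Definition 7.4 of [AlZ], except that we allow any interval and not only the maximal ones. Either $\varpi$ is a polynomial, or it has a pole, which we move to $u=0$ by adding a constant to $U$. We get Darboux's two families, in which $c_2>0$ and $\varepsilon$ is the sign of $u$:
$$\varpi=c_2u^2+c_1u+c_0,\qquad dy^2=\mu^2c_2\,du^2,\eqno({\rm I})$$
$$\varpi=\varepsilon\Bigl(\frac{c_2}{u}+c_1+c_0u\Bigr),\qquad dy^2=\mu^2c_2\,\frac{du^2}{|u|^3}.\eqno({\rm II})$$

\bigskip

{\bf 3. The orbits with a common apsis}

Suppose that $u=U$ is a coordinate, and let $f=|dy/du|$. The apsides are the points where the line $a+bu$ meets the graph of $\varpi$, and (2.3) is an integral along the chord which joins them. We determine the cases where it does not depend on the chord.

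{\bf 3.1. Proposition.} On an open interval $J$, let $\varpi$ be strictly convex and of class $C^1$, and let $f$ be positive and continuous. Suppose that for all $u_1<w$ in $J$
$$\int_{u_1}^{w}\frac{f(u)\,du}{\sqrt{\ell(u)-\varpi(u)}}=\pi\mu,\eqno(3.1)$$
where $\ell$ is the affine function equal to $\varpi$ at $u_1$ and at $w$, and $\mu$ is a constant. Then $\varpi$ is the quotient of a polynomial of degree at most 2 by a polynomial of degree at most 1, and $f^2=\mu^2\varpi''/2$.

{\bf Proof.} Let $D(u,w)=\varpi(w)-\varpi(u)-\varpi'(u)(w-u)$ be the height of the graph at $w$ above its tangent at $u$. It is positive if $u\neq w$.

{\it We first fix $w$.} For $u<w$ set
$$\sigma(u)=\varpi'(w)-\frac{\varpi(w)-\varpi(u)}{w-u}=\frac{D(w,u)}{w-u},\qquad\hbox{so that}\quad\sigma'(u)=-\frac{D(u,w)}{(w-u)^2}.$$
The function $\sigma$ decreases to $0$ as $u$ increases to $w$. Moreover
$$\ell(u)-\varpi(u)=(w-u)\bigl(\sigma(u_1)-\sigma(u)\bigr).$$
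With $E=\sigma(u_1)$, condition (3.1) is therefore the equation of the tautochrone:
$$\int_{\sigma(t)<E}\frac{1}{\sqrt{E-\sigma(t)}}\;\frac{f(t)\,dt}{\sqrt{w-t}}=\pi\mu.$$
Following Abel [Abe], we divide by $\sqrt{\sigma(u)-E}$ and integrate in $E$ from $0$ to $\sigma(u)$. The integrand is positive, so we may exchange the integrations. Since $\int_\alpha^\beta dE/\sqrt{(E-\alpha)(\beta-E)}=\pi$, we get
$$\int_u^w\frac{f(t)\,dt}{\sqrt{w-t}}=2\mu\sqrt{\sigma(u)}.$$
Differentiating in $u$ and squaring gives $f^2\sigma=\mu^2(w-u)\sigma'^2$, that is,
$$f(u)^2\,(w-u)^2\,D(w,u)=\mu^2\,D(u,w)^2.\eqno(3.2)$$

{\it We now fix $u$.} Let $x=w-u>0$, $\phi(x)=D(u,u+x)$ and $g=f(u)^2/\mu^2$. Then $D(w,u)=x\phi'-\phi$, and (3.2) reads $gx^2(x\phi'-\phi)=\phi^2$, or
$$\Bigl(\frac{x}{\phi}\Bigr)'=-\frac{1}{gx^2}.$$
Hence $x/\phi=(1+kx)/(gx)$ for a constant $k$, and
$$\varpi(u+x)=\varpi(u)+\varpi'(u)\,x+\frac{gx^2}{1+kx}.$$
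So $\varpi$ is a fraction of the announced form to the right of any $u\in J$, and consequently on all of $J$. The coefficient of $x^2$ shows that $\varpi''(u)/2=g$. QED

{\bf 3.2. Remark.} The first half of this proof is itself a Darboux inversion. Replace $U$ by $U-w$. The orbits with an apsis at $u=w$ then have the same $a$. After the inversion they have the same $b$, by (2.5). They move in a single potential $\sigma$, with the coordinate $\int f\,du/\sqrt{w-u}$, and the common apsis has become the bottom of the well. This well has only one side, so it is determined by the time of descent.

\bigskip

{\bf 4. From the closed orbits to Darboux's families}

We say that a central Lagrangian has the {\it closed orbit property} if some parallel solution has a neighborhood in the phase space consisting of periodic solutions. As in [AlZ], the constant force functions are left aside. We must check that Proposition 3.1 applies. We do not assume that the parallel solution is stable, or that $U$ is a coordinate near it.

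{\bf 4.1. Lemma.} Let a real analytic central Lagrangian, with $U$ non-constant, have the closed orbit property. Then $u=U$ is a coordinate on some subinterval of $I$, on which $\varpi$ and $f=|dy/du|$ satisfy the hypotheses of Proposition 3.1 with $\mu\in\Q$.

{\bf Proof.} Let $y_0$ and $C_0$ belong to the given parallel solution. Choose a compact interval $K$ around $y_0$ such that the solutions starting in $K$, with $\dot\rho$ small and $C$ close to $C_0$, are periodic.

{\it The apsidal angle is constant.} For $C$ close to $C_0$, any critical point of $W_C$ inside $K$ is a strict local minimum. Otherwise the analytic function $W_C$ would be constant, or would fall off on one side of the point. There would be a nearby solution with $\dot\rho$ constant and non-zero, or one asymptotic to the point, and neither is periodic. (This standard argument is found for the plane in [OrR].) Thus $W_C$ has at most one critical point inside $K$. It has one, since the strict minimum $y_0$ persists when $C$ varies. By passing to a neighboring parallel solution we may assume $C_0\neq0$.

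The solutions with $C$ close to $C_0$ and $h$ slightly above $\min_KW_C$ oscillate between two simple apsides. On this connected set of pairs $(h,C)$, the angle $\Theta$ is continuous with values in $\pi\Q$. So it is a constant $\pi\mu$, with $\mu\in\Q$.

{\it The force function is a coordinate near $y_0$.} Suppose that $U_y(y_0)=0$. Then $\varpi_y(y_0)=0$, and $y_0$ is the minimum for all these $C$. Normalize $U(y_0)=0$ and consider the integral between the apsides
$$G(a,b)=\int(a+bU-\varpi)^{3/2}\,dy.$$
We have $\partial_a^2G=\frac34\pi\mu$, while $G$ and $\partial_aG$ tend to $0$ as $a$ decreases to $\varpi(y_0)$. So $G=\frac38\pi\mu\,(a-\varpi(y_0))^2$ does not depend on $b$. This contradicts
$$\partial_b^2G=\frac34\int\frac{U^2\,dy}{\sqrt{a+bU-\varpi}}>0.$$

{\it The function $\varpi(u)$ is strictly convex near $u_0=U(y_0)$.} We have $bW_C=\varpi(u)-bu$. Each $u$ close to $u_0$ is a critical point of this function for $b=\varpi'(u)$, hence a strict local minimum. So $\varpi''\geq0$ and $\varpi$ is not affine. Being analytic, it is strictly convex on a small interval $J$ around $u_0$. If $J$ is small enough, each chord over $J$ is the line $a+bu$ of one of the above oscillating solutions, and $\Theta=\pi\mu$ is (3.1). QED

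{\bf 4.2. Theorem (Darboux).} A real analytic central Lagrangian with $U$ non-constant and with the closed orbit property is a Darboux Lagrangian with a rational parameter.

{\bf Proof.} By Lemma 4.1 and Proposition 3.1, this is true over a subinterval of $I$. There we write $\varpi(u)=P(u)/L(u)$ in lowest terms. Then $\varpi''/2=c/L^3$ for a constant $c$, and by (2.6)
$$L(U)\,\varpi=P(U),\qquad L(U)^3=\mu^2c\,U_y^2.$$
These identities between analytic functions of $y$ extend to $I$. The first shows that $L(U)$ never vanishes, and the second then shows that $U_y$ never vanishes. So $U$ is a coordinate on $I$, and the two identities give Definition 2.4. QED

{\bf 4.3. Remark.} Suppose that $U$ and $\varpi$ are only of class $C^2$, that $U_y(y_0)\neq0$, and that $y_0$ is a non-degenerate minimum of $W_{C_0}$. Then $\varpi''(u_0)>0$, the apsidal angle is constant for the same reason as above, and Proposition 3.1 applies. The conclusion of Theorem 4.2 thus holds near $y_0$. The treatments in [Per], [San] and [ZKF] ask for the class $C^5$ or more.

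\bigskip

{\bf 5. The two families and the Kepler problem}

The first theorem below uses only \S 2. It holds for every real $\mu>0$ and on every interval, in particular on the maximal intervals of [AlZ].

{\bf 5.1. Theorem (Albouy and Zhao).} Up to the addition of a constant to the force function, the Darboux Lagrangians with parameter $\mu$ are exactly the Kepler Lagrangians with parameter $\mu$, which form the first family, and their Darboux inverses, which form the second.

{\bf Proof.} Formulas (I) say that $U$ is a non-constant affine function of $y$ and that $\varpi_{yy}=2/\mu^2$. By Lemma 2.3, they describe the Kepler Lagrangians. To invert one of them, on an interval where $u\neq0$, we divide by $|u|$ according to (2.4) and set $v=1/u$:
$$\tilde\varpi=\varepsilon\Bigl(\frac{c_2}{v}+c_1+c_0v\Bigr),\qquad d\tilde y^2=\mu^2c_2\,\frac{dv^2}{|v|^3}.$$
This is (II), with the same arbitrary constants. QED

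{\bf 5.2. Theorem.} A real analytic central Lagrangian with $U$ non-constant has the closed orbit property if and only if it possesses a parallel solution and is, up to the addition of a constant, a Kepler Lagrangian with a rational parameter or the Darboux inverse of one.

{\bf Proof.} The condition is necessary by Theorems 4.2 and 5.1. Conversely, let $z$ be the coordinate $y$ of the Kepler Lagrangian. By Lemma 2.3 and by (2.2) or (2.5), along a solution with $C\neq0$ the quantity $(dz/d\omega)^2$ is a quadratic polynomial in $z$ with leading coefficient $-1/\mu^2$. Therefore
$$\frac{d^2z}{d\omega^2}+\frac{z-A}{\mu^2}=0,$$
where the constant $A$ depends continuously on $(h,C)$. This follows by differentiation for the non-parallel solutions, and by continuity for the others. So $z=A+B\cos\bigl((\omega-\omega_0)/\mu\bigr)$. A parallel solution has $C\neq0$, since $U_y\neq0$, and it has $B=0$. The neighboring solutions have a small $B$ and stay in the annulus. They are periodic since $\mu\in\Q$. QED

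{\bf 5.3. Example of the plane.} Here $\varpi=y^2$ with $y=1/r$. In the first family, Lemma 2.3 gives $\mu=1$ and $U=m/r+\gamma$. In the second, integrating (II) gives $|u|=4\mu^2c_2/(y-y_1)^2$ for a constant $y_1$, and
$$y^2=\frac{(y-y_1)^2}{4\mu^2}+\varepsilon c_1+\frac{4\mu^2c_0c_2}{(y-y_1)^2}.$$
This forces $c_0=0$, $\mu=1/2$ and $y_1=0$, so that $u$ is proportional to $r^2$. We have recovered Bertrand's theorem.

\bigskip

{\bf 6. Timeline of the proofs}

1826. Abel [Abe] recovers a curve from the time of descent along it, by the double integration used in \S 3.

1873. Bertrand [Ber] expresses the apsidal angle through the two apsidal distances. He lets them merge, which leaves the power laws, and then gives them extreme values.

1877. Darboux [Da1] treats the surfaces of revolution. On a surface the small oscillations give only (2.6), with $\varpi$ arbitrary. His fourth order equation supplies the missing condition.

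1889. Darboux [Da2] introduces the inversion.

1959. H\'enon [Hen] represents orbits by lines cutting a curve, in his search for the isochrone potentials. This geometry is developed in [RaP].

1988. Tikochinsky [Tik] applies Abel's inversion in the plane, at a fixed angular momentum, and concludes by an expansion near the circular orbits.

1992. Perlick [Per] obtains the classification again, for surfaces without equators.

2006. Grandati, B\'erard and M\'enas [GBM] avoid Tikochinsky's expansion. They reduce the planar problem to the power laws, and examine the width of the well in the limit of large orbits.

2008. Santoprete [San] adapts Tikochinsky's method to surfaces of revolution.

2012. Zagryadski\v{\i}, Kudryavtseva and Fedoseev [ZKF] classify the smooth surfaces without equators, under several versions of the closing hypothesis.

2019. Ortega and Rojas [OrR] prove Bertrand's theorem in the plane for forces of class $C^1$. They also pass through the power laws, and select two of them by Urabe's theory of isochronous potentials.

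2022. Albouy and Zhao [AlZ] identify Darboux's second family as the inverse of the first.

\bigskip

{\bf REFERENCES}

\noindent[Abe] N.H. Abel, Aufl\"osung einer mechanischen Aufgabe, {\it J.\ Reine Angew.\ Math.}, 1 (1826), pp.\ 153--157

\noindent[AlZ] A. Albouy, L. Zhao, Darboux inversions of the Kepler problem, {\it Regular and Chaotic Dynamics}, 27 (2022), pp.\ 253--280; arXiv:2201.00808, whose numbering we use

\noindent[Ber] J. Bertrand, Th\'eor\`eme relatif au mouvement d'un point attir\'e vers un centre fixe, {\it Comptes Rendus Acad.\ Sci.\ Paris}, 77 (1873), pp.\ 849--853

\noindent[Da1] G. Darboux, \'Etude d'une question relative au mouvement d'un point sur une surface de r\'evolution, {\it Bull.\ Soc.\ Math.\ France}, 5 (1877), pp.\ 100--113

\noindent[Da2] G. Darboux, Remarque sur la Communication pr\'ec\'edente, {\it Comptes Rendus Acad.\ Sci.\ Paris}, 108 (1889), pp.\ 449--450

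\noindent[GBM] Y. Grandati, A. B\'erard, F. M\'enas, Inverse problem and Bertrand's theorem, arXiv:math-ph/0612009 (2006)

\noindent[Hen] M. H\'enon, L'amas isochrone I, {\it Annales d'Astrophysique}, 22 (1959), p.\ 126

\noindent[OrR] R. Ortega, D. Rojas, A proof of Bertrand's theorem using the theory of isochronous potentials, {\it J.\ Dynam.\ Differential Equations}, 31 (2019), pp.\ 2017--2028

\noindent[Per] V. Perlick, Bertrand spacetimes, {\it Class.\ Quantum Grav.}, 9 (1992), pp.\ 1009--1021

\noindent[RaP] P. Ramond, J. Perez, The geometry of isochrone orbits: from Archimedes' parabolae to Kepler's third law, {\it Celestial Mech.\ Dynam.\ Astronom.}, 132 (2020), 22

\noindent[San] M. Santoprete, Gravitational and harmonic oscillator potentials on surfaces of revolution, {\it J.\ Math.\ Phys.}, 49 (2008), 042903

\noindent[Tik] Y. Tikochinsky, A simplified proof of Bertrand's theorem, {\it Amer.\ J.\ Phys.}, 56 (1988), pp.\ 1073--1075

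\noindent[ZKF] O.A. Zagryadski\v{\i}, E.A. Kudryavtseva, D.A. Fedoseev, A generalization of Bertrand's theorem to surfaces of revolution, {\it Sbornik: Math.}, 203 (2012), pp.\ 1112--1150

\end{document}
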